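\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rmax}{\mathbb{R}_{\max}}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Argmax}{Argmax}

\begin{document}
\title[Order intervals and max-plus half-spaces]{Order intervals and best
approximation by max-plus half-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Akian, Gaubert, Ni\c{t}ic\u{a} and Singer determined the distance from a point
to a max-plus half-space in Hilbert's projective metric, together with all the
points at which it is attained. We give a short, self-contained proof of both
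results. A single inequality decides whether a half-space meets an order
interval. The distance formula is a special case of this test, and the nearest
points are read off from its case of equality.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{max-plus algebra} $\Rmax$ is the set $\R\cup\{-\infty\}$, with $\max$
in the role of the sum and $+$ in the role of the product. A row vector $a$ with
$n$ entries in $\Rmax$ acts on a column vector $h\in\Rmax^n$ by
\[
ah:=\max_{k\in[n]}(a_k+h_k),\qquad [n]:=\{1,\dots,n\},
\]
and two such rows $a,b$ determine the \emph{closed half-space}
\begin{equation}\label{H}
H:=\{h\in\Rmax^n\mid ah\ge bh\}.
\end{equation}
The \emph{support} of a row or column $u$ is
$\Supp u:=\{k\in[n]\mid u_k\neq-\infty\}$. One can always choose the
coefficients $a,b$ of a half-space so that their supports are disjoint.

Distances are measured in \emph{Hilbert's projective metric} $d$. For $x$ not
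identically $-\infty$, it is given by
\begin{equation}\label{d}
d(x,h)=\max_{k\in\Supp x}(h_k-x_k)-\min_{k\in\Supp x}(h_k-x_k)
\end{equation}
when $\Supp h=\Supp x$, and by $d(x,h)=+\infty$ otherwise. A point of $H$ at
which $d(x,H):=\inf_{h\in H}d(x,h)$ is attained is a \emph{best approximation}
of $x$ in $H$. The greatest element of $H$ below $x$, in the entrywise order, is
the \emph{canonical projection} $P_H(x)$ of Cohen, Gaubert and
Quadrat~\cite{CGQ}.

The main formula of Akian, Gaubert, Ni\c{t}ic\u{a} and
Singer~\cite[Theorem~5.2]{AGNS} states that, for coefficients with disjoint
supports,
\begin{equation}\label{main}
d(x,H)=bx-ax\qquad\forall x\in\Rmax^n\setminus H.
\end{equation}
Their proof first computes $P_H(x)$ and invokes the theorem that canonical
projections are best approximations \cite[Theorem~18]{CGQ}. It then evaluates
$d(x,P_H(x))$ by the calculus of residuation, with a separate argument when
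$P_H(x)$ is identically $-\infty$. A further and considerably longer proof
yields two characterizations of all the best approximations
\cite[Theorem~7.1]{AGNS}.

In this note we derive these results from the following observation: if
$y\le x$, then $H$ contains a point between $y$ and $x$ exactly when $by\le ax$.
Formula~\eqref{main} is the case in which $y$ is a translate of $x$. Its proof
needs no projection, no residuation, no choice of a maximizing index, and no
separate argument for an infinite distance. No result from the literature is
used.

The ingredients have precedents. G\"artner and Jaggi \cite[Lemma~2.1]{GJ} found
the distance to a tropical hyperplane. The closest work is that of Akian,
Gaubert, Qi and Saadi~\cite{AGQS}, who compute that distance directly, by
modifying coordinates of $x$, and who also treat the signed hyperplanes
$\{h\mid ah=bh\}$. The point constructed in Lemma~\ref{interval} below is of the
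same kind, and we do not claim this device as new. Measuring a distance by
lowering $x$ along the diagonal is familiar from the theory of downward
sets~\cite{MRS}. For the value of the distance alone, a direct computation is
already short, and the saving over it is correspondingly modest. The larger
saving is that the interval test also gives the projection and the whole set of
best approximations. For the description of that set we know of no earlier proof
other than the one in~\cite{AGNS}.

The note is arranged in the following way.

In Section~\ref{s2} we fix the notation and express the balls of $d$ by means of
order intervals.

In Section~\ref{s3} we prove the interval test and deduce \eqref{main}, and
afterwards the formula for $P_H(x)$.

In Section~\ref{s4} we pass to arbitrary coefficients, and explain why
\eqref{main} must then be modified.

Lastly, in Section~\ref{s5} we show that the best approximations are, up to
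additive constants, the points of certain faces of one order interval. Both
characterizations of \cite{AGNS} follow by a change of variable.

\section{Notations and preliminaries}\label{s2}

Apart from the products $ah$, all operations are written in ordinary notation.
For $c\in\R$, the vector $x+c$ has entries $x_k+c$. The \emph{order interval}
with ends $y,x$ is
\[
[y,x]:=\{h\in\Rmax^n\mid y\le h\le x\}.
\]
The map $h\mapsto ah$ is order preserving and satisfies $a(h+c)=ah+c$. In
particular, $H+c=H$ for every $c\in\R$.

\begin{lemma}\label{ball}
Let $x,h\in\Rmax^n$, with $x$ not identically $-\infty$, and let $t\ge0$ be
real. Then $d(x,h)\le t$ if and only if $h-c\in[x-t,x]$ for some $c\in\R$.
\end{lemma}

\begin{proof}
Both conditions say that $h$ has the same support as $x$, and that the numbers
$h_k-x_k$, $k\in\Supp x$, lie in some real interval $[c-t,c]$.
\end{proof}

\begin{remark}
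In \cite{AGNS}, $d(x,h)$ is defined as $-((x\backslash h)+(h\backslash x))$,
where $x\backslash h:=\sup\{\lambda\in\Rmax\mid x+\lambda\le h\}$ and $-\infty$
is absorbing. This agrees with our definition. If the supports differ, one of
the two terms is $-\infty$. Otherwise they are $\min_k(h_k-x_k)$ and
$-\max_k(h_k-x_k)$, taken over the common support. In that notation the right
side of \eqref{main} is written $ax\backslash bx$.
\end{remark}

\section{The distance to a closed half-space, and the canonical
projection}\label{s3}

In this section $H$ is the half-space \eqref{H}, and
\begin{equation}\label{disj}
\Supp a\cap\Supp b=\emptyset .
\end{equation}

\begin{lemma}\label{interval}
If $y\le x$ in $\Rmax^n$, then $H$ meets $[y,x]$ if and only if $by\le ax$.
\end{lemma}

\begin{proof}
If $h\in H\cap[y,x]$, then $by\le bh\le ah\le ax$. Conversely, let $by\le ax$,
and let $h\in[y,x]$ agree with $x$ on $\Supp a$ and with $y$ elsewhere. By
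\eqref{disj}, $bh=by\le ax=ah$, so $h\in H$.
\end{proof}

We can now prove the main formula \cite[Theorem~5.2]{AGNS}. Note that
$x\notin H$ means $bx>ax$, so that $bx$ is finite and $x$ is not identically
$-\infty$.

\begin{theorem}\label{distance}
For every $x\in\Rmax^n\setminus H$ we have $d(x,H)=bx-ax$, this value being
$+\infty$ when $ax=-\infty$.
\end{theorem}

\begin{proof}
Let $t\ge0$ be real. By Lemma~\ref{ball} and the invariance $H+c=H$, some point
of $H$ lies within distance $t$ of $x$ if and only if $H$ meets $[x-t,x]$. By
Lemma~\ref{interval}, this happens if and only if $bx-t\le ax$, that is,
$t\ge bx-ax$.
\end{proof}

The same test gives the projection formula \cite[Theorem~5.1]{AGNS}, which is
the basic step of the cyclic projection algorithm of that paper.

\begin{corollary}\label{projection}
For every $x\in\Rmax^n$, the canonical projection $P_H(x)$ is the vector $p$
given by
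\begin{equation}\label{p}
p_k=\begin{cases}
\min(x_k,\;ax-b_k)&\text{if }k\in\Supp b,\\
x_k&\text{otherwise.}
\end{cases}
\end{equation}
\end{corollary}

\begin{proof}
Definition \eqref{p} says that, for every $y\in\Rmax^n$,
\begin{equation}\label{below}
y\le p\iff y\le x\ \text{ and }\ by\le ax .
\end{equation}
Each $h\in H$ with $h\le x$ satisfies $bh\le ah\le ax$, and so $h\le p$. By
Lemma~\ref{interval} with $y=p$, one such $h$ satisfies $h\ge p$, and therefore
equals $p$.
\end{proof}

\begin{remark}
Max-plus linearity plays no part in the proofs of Lemma~\ref{interval} and
Theorem~\ref{distance}. They apply verbatim to any two order preserving maps
$\Rmax^n\to\Rmax$ which commute with the addition of real constants and depend
on disjoint sets of coordinates.
\end{remark}

\section{Closed half-spaces with arbitrary coefficients}\label{s4}

Hypothesis \eqref{disj} is stated in \cite[Theorem~5.1]{AGNS}. It is not
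repeated in \cite[Theorem~5.2]{AGNS}, but the proof given there relies on it,
and Example~\ref{needed} below shows that it is needed. The general case reduces
to \eqref{disj} by the cancellation rule \cite[Proposition~6.1]{AGNS}, which we
prove for completeness.

Given arbitrary rows $a,b$, define rows $a',b'$ with disjoint supports by
\[
(a'_k,b'_k):=\begin{cases}
(a_k,-\infty)&\text{if }a_k\ge b_k,\\
(-\infty,b_k)&\text{if }a_k<b_k.
\end{cases}
\]

\begin{proposition}\label{canonical}
The half-space \eqref{H} equals $\{h\in\Rmax^n\mid a'h\ge b'h\}$, and $b'h=bh$
for every $h\notin H$.
\end{proposition}

\begin{proof}
Since $\max(a_k,b_k)=\max(a'_k,b'_k)$ for all $k$, we have
\begin{equation}\label{samemax}
\max(ah,bh)=\max(a'h,b'h).
\end{equation}
If $a'h\ge b'h$, this gives $bh\le a'h\le ah$. Suppose that $a'h<b'h$. Each
finite term $a_k+h_k$ is at most $a'h$ if $a_k\ge b_k$, and is less than
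$b'_k+h_k$ otherwise. Hence $ah<b'h$, and then $bh=b'h>ah$ by \eqref{samemax}.
\end{proof}

Applying Theorem~\ref{distance} to $a',b'$, we obtain
\cite[Corollary~6.1]{AGNS}:

\begin{corollary}
For arbitrary rows $a,b$ and every $x\notin H$, we have $d(x,H)=bx-a'x$.\qed
\end{corollary}

\begin{example}\label{needed}
Let $a=(0,0)$, $b=(1,-\infty)$ and $x=(1,0)^T$. Then $a'=(-\infty,0)$,
$H=\{h\mid h_2\ge h_1+1\}$ and $d(x,H)=2$, whereas $bx-ax=1$.
\end{example}

\section{The set of elements of best approximation}\label{s5}

We assume \eqref{disj} again, which by Proposition~\ref{canonical} is no
restriction on $H$. Fix $x\notin H$. If $d(x,H)=+\infty$, every point of $H$ is
a best approximation, so we suppose that the distance is finite. By
Theorem~\ref{distance}, $ax$ and $bx$ are then real. Put
\[
r:=bx-ax>0,\qquad p:=P_H(x),\qquad G:=H\cap[x-r,x],
\]
and write $\Argmax(a,x):=\{i\in[n]\mid a_i+x_i=ax\}$, and likewise for $b$.

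\begin{theorem}\label{nearest}
The best approximations of $x$ in $H$ are the vectors $g+c$ with $g\in G$ and
$c\in\R$. Every $g\in G$ satisfies $ag=bg=ax$, and
\begin{equation}\label{faces}
G=\bigcup_{i\in\Argmax(a,x)}\{g\in[x-r,\,p]\mid g_i=x_i\}.
\end{equation}
\end{theorem}

\begin{proof}
The first assertion is Lemma~\ref{ball} with $t=r=d(x,H)$. For $g\in[x-r,x]$ we
have
\[
ag\le ax=b(x-r)\le bg,
\]
so $g\in H$ if and only if both inequalities are equalities. Since $g\le x$, the
first is an equality exactly when $g_i=x_i$ for some $i\in\Argmax(a,x)$. By
\eqref{below}, the second is an equality exactly when $g\le p$.
\end{proof}

To recover \cite[Theorem~7.1]{AGNS} in its original form, it remains to restore
the additive constant.

\begin{corollary}\label{original}
For $h\in\Rmax^n$, the three conditions below are equivalent.
\begin{enumerate}
\item[$1^\circ$.] $h$ is a best approximation of $x$ in $H$.
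\item[$2^\circ$.] $ah\ge bh\ne-\infty$ and $x-bx+ah\le h\le x-ax+bh$.
\item[$3^\circ$.] For some $\lambda\in\R$ and some $i\in\Argmax(a,x)$,
\begin{gather*}
a_i+h_i=\lambda,\qquad b_j+h_j=\lambda\quad\forall j\in\Argmax(b,x),\\
x_k-bx+\lambda\le h_k\le p_k-ax+\lambda\quad
\forall k\notin\Argmax(b,x)\cup\{i\}.
\end{gather*}
\end{enumerate}
In $3^\circ$, necessarily $\lambda=ah=bh$.
\end{corollary}

\begin{proof}
For $\lambda\in\R$ put $g:=h-\lambda+ax$. By Theorem~\ref{nearest}, $1^\circ$
means that $g\in G$ for some $\lambda$, and $g\in G$ forces $\lambda=ah=bh$.

$1^\circ\Leftrightarrow2^\circ$. The relation $g\in[x-r,x]$ reads
\[
x-bx+\lambda\le h\le x-ax+\lambda .
\]
Under $1^\circ$ it holds with $\lambda=ah=bh$, which gives $2^\circ$. Under
$2^\circ$ it holds with $\lambda=bh$, and $h\in H$, so $g\in G$.

$1^\circ\Leftrightarrow3^\circ$. In terms of $g$, the conditions of $3^\circ$
read
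\[
g_i=x_i,\qquad g_j=x_j-r,\qquad x_k-r\le g_k\le p_k,
\]
for the same indices $i,j,k$. By \eqref{disj} and \eqref{p}, $p_i=x_i$ and
$p_j=x_j-r$. So these conditions say exactly that $g\in[x-r,p]$ and $g_i=x_i$,
and \eqref{faces} concludes the proof.
\end{proof}

\begin{example}
Take $a=(0,-\infty,0)$, $b=(-\infty,0,-\infty)$ and $x=(0,1,0)^T$, as in
\cite[Example~7.2]{AGNS}. Then $r=1$ and $p=(0,0,0)^T$, so $[x-r,p]$ is the
square $[-1,0]\times\{0\}\times[-1,0]$. Since $\Argmax(a,x)=\{1,3\}$, the set
$G$ consists of the two sides of this square which meet at $p$.
\end{example}

\end{document}
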